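\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\co}{\colon\thinspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem \ref{th:main}}
\newtheorem*{theoremB}{Theorem \ref{th:criterion}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Shearing core graphs and nonsingular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give an elementary, constructive proof of the theorem of Clay and
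  Pettet that for $k \geq 3$, every matrix in $\GL(k,\BZ)$ is induced
  by a hyperbolic fully irreducible automorphism of the free group of
  rank $k$.  The proof consists of an edge count in Stallings core
  graphs and one identity between integer matrices.
\end{abstract}
\maketitle


\section{Introduction}\label{sc:intro}

Pseudo-Anosov mapping classes have two analogs in the outer
automorphism group $\Out F_k$ of the free group of rank $k$.  An
element $\phi \in \Out F_k$ is \emph{fully irreducible} if none of its
positive powers preserves the conjugacy class of a nontrivial proper
free factor.  It is \emph{hyperbolic} if none of its positive powers
preserves the conjugacy class of a nontrivial element.  The second
name reflects the fact, not needed here, that this condition is
equivalent to word-hyperbolicity of the mapping torus
\cite{BF-comb,Brinkmann}.

Papadopoulos proved that every matrix in $\Sp(2g,\BZ)$ is the action
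on homology of a pseudo-Anosov mapping class of the closed surface of
genus $g \geq 2$ \cite{Papadopoulos}.  For free groups, abelianization
gives a homomorphism $\phi \mapsto \phi_*$ from $\Out F_k$ onto
$\GL(k,\BZ)$, whose kernel is denoted $\IA_k$.  The purpose of this
paper is to give a short proof, from first principles, of the
corresponding theorem of Clay and Pettet \cite{CP-current}.

\begin{theoremA}
  Let $k \geq 3$.  Every $A \in \GL(k,\BZ)$ is equal to $\phi_*$ for
  some hyperbolic fully irreducible $\phi \in \Out F_k$.
\end{theoremA}

\begin{remark}
  The restriction on $k$ is necessary.  Automorphisms of $F_2$
  preserve the commutator of a basis up to conjugacy and inversion, so
  none of them is hyperbolic.
\end{remark}

Clay and Pettet multiply an arbitrary lift of $A$ by a high power of a
hyperbolic fully irreducible element of $\IA_k$, which they obtain
from their theorem on Dehn twists in filling splittings
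\cite{CP-twist}.  They analyze the product using geodesic currents,
the Kapovich--Lustig intersection form \cite{KL} and a hyperbolic
complex of Bestvina and Feighn \cite{BF-complex}.  One can now shorten
this analysis by using a hyperbolic graph on which the loxodromic
elements are exactly the hyperbolic fully irreducible ones
\cite{DT,Mann}, but the difficulty is then contained in the theorems
about that graph.  G\"ultepe used such a graph to study products of
Dehn twists \cite{Gultepe}.  The case $A = I$ also follows from work
of Lubotzky and Meiri \cite{LM}, who combine sieve methods, the
homology of finite covers and a theorem of Bestvina and Handel.  Other
constructions of fully irreducible elements rest on train track theory
\cite{CL,Pfaff}.

Our proof uses none of these tools.  It assumes only the existence and
uniqueness of Stallings core graphs, and the generation of
$\SL(k,\BZ)$ by elementary matrices.  We work in a single basis $\CA$
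of $F_k$.  A \emph{shear} is an automorphism that fixes one letter
$c \in \CA$, its \emph{multiplier}, and sends every other letter $a$
to $c^{p(a)}ac^{-p(a^{-1})}$.  It is \emph{wide} if the $2k-2$
integers $p(a^{\pm 1})$ differ pairwise by at least $3$.  Call a
finite sequence in a set \emph{admissible} if every element of the set
occurs in it and cyclically adjacent terms are distinct.  Both of the
required properties come from the following criterion.

\begin{theoremB}
  Let $k \geq 3$, let $\sigma_1,\ldots,\sigma_r$ be wide shears whose
  multipliers form an admissible sequence in $\CA$, and let $\iota \in
  \Aut F_k$ send each $a \in \CA$ to $a$ or $a^{-1}$.  Put $\Phi =
  \iota\sigma_r\cdots\sigma_1$.  Then every nontrivial finitely
  generated subgroup whose conjugacy class is $\Phi$--periodic has
  finite index in $F_k$.  In particular, the outer class of $\Phi$ is
  hyperbolic and fully irreducible.
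\end{theoremB}

The reason is a convexity inequality, proved in Section
\ref{sc:producing}.  If $|H|_a$ is the number of edges labeled $a$ in
the core graph of $H$, then a wide shear $\sigma$ with multiplier $c$
satisfies:
\[ |H|_c + |\sigma(H)|_c \geq 2|H|_d = 2|\sigma(H)|_d
   \qquad \text{for all } d \in \CA - \{c\}. \]
Along a periodic orbit this forces all the edge counts to be equal,
and the case of equality is that of a finite cover of the rose.  In
Section \ref{sc:matrices} we factor a given matrix so that the
criterion applies, and in Section \ref{sc:main} we deduce Theorem
\ref{th:main}.

Several ideas are borrowed.  Treating cyclic subgroups and free
factors together, by means of an edge count and a twisting inequality,
is the strategy of \cite{CP-twist}, which in turn follows
Hamidi-Tehrani \cite{HT}.  Excluding periodic orbits by finding growth
in one of the two time directions is an argument of Fathi
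\cite{Fathi}, also used in \cite{CP-current}, and the inequality above
resembles the one in Sanov's ping-pong for $2 \times 2$ matrices
\cite{Sanov}.  Lemma \ref{lm:slide} extends the familiar description
of the effect of a Whitehead automorphism on a core graph
\cite{Gersten,RVW}.  What we add is the use of wide shears.  For them
the twisting inequality has no error term, holds for all nontrivial
finitely generated subgroups, and has a case of equality that takes
the place of a filling hypothesis.


\section{Preliminaries}\label{sc:prelim}

Throughout, $k \geq 3$ and $\CA = \{a_1,\ldots,a_k\}$ is a basis of
$F_k$.  Automorphisms are composed from right to left.

\subsection{Core graphs}\label{ssc:core}

In a \emph{labeled graph}, each oriented edge carries a label in
$\CA^{\pm 1}$, and reversing an edge inverts its label.  The labels of
the closed paths at a vertex form a subgroup of $F_k$.  If the graph
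is connected, the conjugacy class of this subgroup is independent of
the vertex, and we say that the graph \emph{represents} this class.  A
labeled graph is \emph{folded} if distinct oriented edges starting at
the same vertex have distinct labels.  A \emph{core graph} is a finite
connected folded graph in which every vertex has valence at least two.

The conjugacy class of a nontrivial finitely generated subgroup $H
\leq F_k$ is represented by a core graph $\Gamma_H$, which is unique
up to label-preserving isomorphism (\cite{Stallings}; see also
\cite[Section~1.1]{RVW}).  It is the core of the covering space of the
$k$--petaled rose corresponding to $H$.  If every vertex of $\Gamma_H$
has valence $2k$, then $\Gamma_H$ is a finite cover of the rose, and
so $H$ has finite index.

For $a \in \CA$, let $|H|_a$ be the number of oriented edges of
$\Gamma_H$ labeled $a$.  This is also the number labeled $a^{-1}$, and
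it depends only on the conjugacy class of $H$.

\subsection{Shears}\label{ssc:shears}

\begin{definition}\label{def:shear}
  Let $c \in \CA$ and let $p\co \CA^{\pm 1} - \{c^{\pm 1}\} \to \BZ$
  be a function.  The \emph{shear} with \emph{multiplier} $c$ and
  \emph{exponents} $p$ is the automorphism $\sigma$ given by:
  \[ \sigma(c) = c, \qquad \sigma(x) = c^{p(x)}\,x\,c^{-p(x^{-1})}
     \quad \text{for } x \in \CA^{\pm 1} - \{c^{\pm 1}\}. \]
  It is \emph{wide} if $|p(x) - p(y)| \geq 3$ whenever $x \neq y$.
\end{definition}

The formulas for $x$ and $x^{-1}$ are consistent, and $\sigma^{-1}$ is
the shear with multiplier $c$ and exponents $-p$.

Fix such a shear and a core graph $\Gamma_H$.  Call an oriented edge
\emph{transverse} if its label is not $c^{\pm 1}$.  Deleting the
transverse edges, while keeping all vertices, leaves a graph whose
components we call the \emph{$c$--components}.  As $\Gamma_H$ is
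folded, each of these is a circle or an arc, coherently oriented by
its edges labeled $c$.  A single vertex with no edge counts as an arc.
The valence condition at the ends of an arc shows that:
\begin{equation}\label{eq:two}
  \text{at least two transverse edges start on each arc.}
\end{equation}

\begin{lemma}\label{lm:slide}
  The core graph $\Gamma_{\sigma(H)}$ is obtained from $\Gamma_H$ by
  the following steps.
  \begin{enumerate}
  \item Extend each $c$--component that is an arc to a bi-infinite
    line of edges labeled $c$.
  \item For every transverse edge, with label $x$ say, slide its
    initial point $p(x)$ steps forward along the line or circle that
    contains it.  (Its terminal point, which is the initial point of
    the reverse edge, thus slides $p(x^{-1})$ steps.)
  \item Cut each line down to the smallest arc containing all the
    initial points of transverse edges on that line.
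  \end{enumerate}
\end{lemma}

\begin{proof}
  Steps (1) and (3) attach and remove rays, which affects neither
  connectedness nor the conjugacy class represented.  Let $\Delta$ and
  $\Delta'$ be the graphs before and after step (2); they have the
  same vertices.  If $\Delta$ has an edge from $u$ to $v$ labeled $x
  \in \CA^{\pm 1}$, then $\Delta'$ has a path from $u$ to $v$ labeled
  $\sigma(x)$.  The same holds with the graphs interchanged and
  $\sigma^{-1}$ in place of $\sigma$.  Hence $\Delta'$ is connected,
  and the subgroups $K$ and $K'$ read in $\Delta$ and $\Delta'$ at a
  given vertex satisfy $\sigma(K) \leq K'$ and $\sigma^{-1}(K') \leq
  K$.  So the final graph represents the class of $\sigma(H)$.

  This graph is finite.  It is folded, because the initial points of
  the edges with a given label were all moved by the same permutation
  of the vertices.  Finally we check valences, which is only necessary
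  at the ends of arcs.  An end of an arc of positive length meets an
  edge of the arc and a transverse edge, and an arc reduced to a
  vertex has valence at least two by \eqref{eq:two}.
\end{proof}


\section{Producing hyperbolic fully irreducible
  automorphisms}\label{sc:producing}

In this section we prove the convexity inequality and derive the
criterion from it.

\begin{proposition}\label{prop:convex}
  Let $\sigma$ be a wide shear with multiplier $c$, and let $H \leq
  F_k$ be nontrivial and finitely generated.  For every $d \in \CA -
  \{c\}$ we have $|\sigma(H)|_d = |H|_d$ and:
  \begin{equation}\label{eq:convex}
    |H|_c + |\sigma(H)|_c \geq 2|H|_d.
  \end{equation}
  If equality holds in \eqref{eq:convex} for every $d \in \CA -
  \{c\}$, then $H$ has finite index.
\end{proposition}

\begin{proof}
  The procedure of Lemma \ref{lm:slide} neither creates nor removes
  transverse edges, so $|\sigma(H)|_d = |H|_d$.  It also matches the
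  $c$--components of $\Gamma_H$ with those of $\Gamma_{\sigma(H)}$.
  Fix a $c$--component $C$ of $\Gamma_H$.  Let $\ell$ be its length,
  let $\ell'$ be the length of the matching component, and let $n_x$
  be the number of transverse edges labeled $x$ that start on $C$.  We
  claim that:
  \begin{equation}\label{eq:local}
    \ell + \ell' \geq n_d + n_{d^{-1}}
    \qquad \text{for all } d \in \CA - \{c\},
  \end{equation}
  and that if $C$ is an arc, then the inequality is strict for some
  $d$.  In each of the three cases below we use that edges with the
  same label start at distinct vertices.

  \smallskip\noindent\emph{Case 1: $C$ is a circle.}  Then $C$ has
  $\ell = \ell'$ vertices, so $n_d \leq \ell$ and $n_{d^{-1}} \leq
  \ell'$.

  \smallskip\noindent\emph{Case 2: $C$ is an arc, and $n_x > 0$ for
    exactly one label $x$.}  Then $\ell,\ell' \geq n_x - 1$, and $n_x
  \geq 2$ by \eqref{eq:two}.  Hence $\ell + \ell' \geq 2n_x - 2 \geq
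  n_x > 0$, which gives \eqref{eq:local}.  Since $k \geq 3$, there is
  a letter $d \neq c$ with $d \neq x^{\pm 1}$.  For this letter the
  right side of \eqref{eq:local} is zero, so the inequality is strict.

  \smallskip\noindent\emph{Case 3: $C$ is an arc, and $n_x > 0$ for at
    least two labels $x$.}  Choose distinct labels $x,y$ maximizing
  $n_x + n_y$, named so that $p(x) - p(y) \geq 3$.  Both $n_x$ and
  $n_y$ are positive.  Identify the vertices of the line extending $C$
  with $\BZ$, respecting the orientation, and let $X, Y \subset \BZ$
  be the sets of vertices at which edges labeled $x$ and $y$,
  respectively, start.  The arc $C$ contains $X$ and $Y$, and the
  matching arc contains $X + p(x)$ and $Y + p(y)$.  Therefore:
  \[ \ell \geq \max Y - \min X \qquad \text{and} \qquad
     \ell' \geq \max X - \min Y + 3. \]
  Adding these, we find for every $d$ that:
  \[ \ell + \ell' \geq (n_x - 1) + (n_y - 1) + 3 > n_x + n_y
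     \geq n_d + n_{d^{-1}}. \]

  This proves the claim, and summing \eqref{eq:local} over the
  $c$--components gives \eqref{eq:convex}.  If equality holds for
  every $d$, then by the claim all $c$--components are circles.  Thus
  $\Gamma_H$ has exactly $|H|_c$ vertices and $|\sigma(H)|_c = |H|_c$,
  so that $|H|_d = |H|_c$ for every $d$.  Each label in $\CA^{\pm 1}$
  therefore occurs as many times as there are vertices.  As $\Gamma_H$
  is folded, every vertex has valence $2k$, and $H$ has finite index.
\end{proof}

Recall that a sequence $c_1,\ldots,c_r$ in $\CA$ is admissible if it
contains every letter of $\CA$ and $c_i \neq c_{i+1}$ for all $i$
modulo $r$.

\begin{theorem}\label{th:criterion}
  Let $k \geq 3$, let $\sigma_1,\ldots,\sigma_r$ be wide shears whose
  multipliers form an admissible sequence in $\CA$, and let $\iota \in
  \Aut F_k$ send each $a \in \CA$ to $a$ or $a^{-1}$.  Put $\Phi =
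  \iota\sigma_r\cdots\sigma_1$.  Then every nontrivial finitely
  generated subgroup whose conjugacy class is $\Phi$--periodic has
  finite index in $F_k$.  In particular, the outer class of $\Phi$ is
  hyperbolic and fully irreducible.
\end{theorem}

\begin{proof}
  Let $H$ be nontrivial and finitely generated, with $\Phi^m(H)$
  conjugate to $H$ for some $m \geq 1$.  Extend the sequence
  $\sigma_i$ with period $r$, and let $c_i$ be the multiplier of
  $\sigma_i$.  Put $H_0 = H$ and $H_i = \sigma_i(H_{i-1})$, except
  that $H_i = \iota\sigma_i(H_{i-1})$ when $r$ divides $i$.  Then
  $H_{mr} = \Phi^m(H)$, so the conjugacy class of $H_i$ depends only
  on $i$ modulo $mr$, and we read indices in this way.  The effect of
  $\iota$ on a core graph is to exchange the labels $a$ and $a^{-1}$
  for certain $a$, which changes no edge count.  So Proposition
  \ref{prop:convex} gives, for all $i$ and all $d \in \CA - \{c_i\}$:
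  \begin{equation}\label{eq:orbit}
    |H_{i-1}|_d = |H_i|_d \leq
    \tfrac{1}{2}\bigl( |H_{i-1}|_{c_i} + |H_i|_{c_i} \bigr).
  \end{equation}

  Let $M$ be the largest of the finitely many numbers $|H_i|_a$, and
  put $D_i = \{ a \in \CA : |H_i|_a = M \}$.  If the left side of
  \eqref{eq:orbit} equals $M$, then so do both counts on the right.
  Consequently:
  \begin{equation}\label{eq:rule}
    \text{if } D_{i-1} \cup D_i \text{ contains a letter other than }
    c_i, \text{ then } c_i \in D_{i-1} = D_i.
  \end{equation}
  Choose $j$ with $D_j$ nonempty.  Either $D_j = \{c_j\}$ or
  \eqref{eq:rule} applies with $i = j$, and in both cases $c_j \in
  D_j$.  Since $c_j \neq c_{j+1}$, \eqref{eq:rule} now gives $c_{j+1}
  \in D_j = D_{j+1}$.  Continuing inductively, we see that all the
  sets $D_i$ coincide and contain every multiplier, so they are all
  equal to $\CA$.  In particular $|H|_a = |\sigma_1(H)|_a = M$ for
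  every $a \in \CA$.  By the case of equality in Proposition
  \ref{prop:convex}, the subgroup $H$ has finite index.

  A cyclic subgroup or a proper free factor is generated by fewer than
  $k$ elements.  Its image in $\BZ^k$ thus has infinite index, and so
  does the subgroup itself in $F_k$.  This gives the last assertion.
\end{proof}


\section{Producing matrices from wide shears}\label{sc:matrices}

In this section we examine the action of wide shears on homology.  Let
the standard column vector $e_i \in \BZ^k$ be the class of $a_i$.  For
an integer row vector $u = (u_1,\ldots,u_k)$ with $u_i = 0$, put:
\[ E_i(u) = I + e_iu. \]
We call this a \emph{row matrix} of \emph{index} $i$, and say that it
is \emph{wide} if $|u_j| \geq 3$ for all $j \neq i$.  Since
$E_i(u)E_i(v) = E_i(u+v)$, the inverse of a wide row matrix is a wide
row matrix of the same index.

\begin{lemma}\label{lm:lift}
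  Every wide row matrix $E_i(u)$ is induced by a wide shear with
  multiplier $a_i$.
\end{lemma}

\begin{proof}
  Let $L = 3 + 2\max_j |u_j|$, and for $j \neq i$ put $p(a_j) = jL +
  u_j$ and $p(a_j^{-1}) = jL$.  These integers differ pairwise by at
  least $3$.  On homology the resulting shear sends each $e_j$ to $e_j
  + u_je_i$, as does $E_i(u)$.
\end{proof}

The next lemma will let us separate neighboring factors of the same
index.

\begin{lemma}\label{lm:relation}
  For each $i$, the identity matrix is a product of eight wide row
  matrices in which adjacent factors have different indices, and
  neither the first nor the last factor has index $i$.
\end{lemma}

\begin{proof}
  After permuting the coordinates we may assume that $i = 3$.
  Consider the row vectors:
  \begin{align*}
    u &= (0,3,-3,\ 3,\ldots,3), \\
    v &= (3,0,9,\ 9,\ldots,9), \\
    w = v + 3u &= (3,9,0,\ 18,\ldots,18),
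  \end{align*}
  where only the first three entries are present if $k = 3$.  The row
  matrices $P = E_1(u)$, $Q = E_2(v)$ and $R = E_3(w)$ are wide.  As
  $vP = w$ and $Pe_3 = e_3 - 3e_1$, we have:
  \[ PRP^{-1} = I + (Pe_3)(wP^{-1}) = I + (e_3 - 3e_1)v. \]
  This matrix commutes with $Q = I + e_2v$, because $ve_2 = 0$ and
  $v(e_3 - 3e_1) = 0$.  Therefore:
  \[ Q\,P\,R\,P^{-1}\,Q^{-1}\,P\,R^{-1}\,P^{-1} = I, \]
  and the indices of the factors are $2,1,3,1,2,1,3,1$.
\end{proof}

\begin{proposition}\label{prop:factor}
  Every $B \in \SL(k,\BZ)$ is a product of wide row matrices whose
  indices form an admissible sequence in $\{1,\ldots,k\}$.
\end{proposition}

\begin{proof}
  Write $B$ as a product of elementary matrices, each of which is a
  row matrix.  Append the trivial factors $E_1(0),\ldots,E_k(0)$, so
  that every index occurs.  Next replace each factor $E_i(u)$ by
  $E_i(u+v)E_i(-v)$, where $v_i = 0$ and $v_j = |u_j| + 3$ for $j \neq
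  i$.  All factors are now wide.  Finally, whenever a factor has the
  same index $i$ as its cyclic successor, insert directly after it the
  product given by Lemma \ref{lm:relation} for $i$.
\end{proof}


\section{Realizing every matrix in $\GL(k,\BZ)$}\label{sc:main}

It remains to combine the last two sections.

\begin{theorem}\label{th:main}
  Let $k \geq 3$.  Every $A \in \GL(k,\BZ)$ is equal to $\phi_*$ for
  some hyperbolic fully irreducible $\phi \in \Out F_k$.
\end{theorem}

\begin{proof}
  Let $\iota$ send $a_1$ to $a_1^{\det A}$ and fix the other letters,
  so that $\iota_*^{-1}A \in \SL(k,\BZ)$.  By Proposition
  \ref{prop:factor} and Lemma \ref{lm:lift}, there are wide shears
  $\sigma_1,\ldots,\sigma_r$ whose multipliers form an admissible
  sequence and for which $(\sigma_r\cdots\sigma_1)_* = \iota_*^{-1}A$.
  The outer class $\phi$ of $\iota\sigma_r\cdots\sigma_1$ satisfies
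  $\phi_* = A$, and it is hyperbolic and fully irreducible by Theorem
  \ref{th:criterion}.
\end{proof}


\end{document}
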